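# A short proof of compactness for constant $Q$-curvature metrics on locally conformally flat manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note gives a short proof of a theorem of Qing and Raske. On a closed locally conformally flat manifold of dimension $n\ge5$, other than the conformal sphere, with positive Yamabe constant and Poincaré exponent less than $\frac{n-4}2$, the conformal metrics with $Q$-curvature $1$ and positive scalar curvature form a compact set in the $C^\infty$ topology. The upper and lower bounds both follow from one gradient estimate. No blow-up argument and no classification of entire solutions is used.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge5$, and put $p=\frac{n+4}{n-4}$. With $J=\frac{R}{2(n-1)}$ and $A=\frac1{n-2}(Ric-Jg)$, the $Q$-curvature and the Paneitz–Branson operator are

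$$Q[g]=\frac{n-4}2\Big(-\Delta J-2|A|^2+\frac n2J^2\Big),\tag{1.1}$$

$$P[g]=\Delta^2+\operatorname{div}\big((4A-(n-2)Jg)\,d\big)+Q[g].\tag{1.2}$$

The operator is elliptic and formally self-adjoint. For $g_u=u^{\frac4{n-4}}g$ it obeys the law ([P], [Br])

$$P[g_u]f=u^{-p}P[g](uf).\tag{1.3}$$

Hence $Q[g_u]=1$ exactly when $u$ solves the fourth order analogue of the Yamabe equation,

$$P[g]u=u^p,\qquad u>0.\tag{1.4}$$

All solutions below are smooth.

Suppose that $(M,g)$ is locally conformally flat with positive Yamabe constant. We use the following theorem of Schoen and Yau [SY], as Qing and Raske do. *The developing map identifies the universal cover of $M$ conformally with a domain $\Omega\subset S^n$ whose complement has Hausdorff dimension at most $\frac{n-2}2$, and hence measure zero.* Thus $M=\Omega/\Gamma$, where the deck group $\Gamma$ consists of Möbius transformations and acts freely on $\Omega$. Its Poincaré exponent is

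$$\delta(\Gamma)=\inf\Big\{s>0:\ \sum_{\gamma\in\Gamma}|\gamma'(x)|^s<\infty\ \text{ for all }x\in\Omega\Big\}.$$

Our standing hypothesis is the following.

**(H)** $(M^n,g)$ is closed and locally conformally flat, $n\ge5$, the Yamabe constant is positive, $\delta(\Gamma)<\frac{n-4}2$, and $(M,g)$ is not conformally equivalent to the round sphere.

The bound on $\delta(\Gamma)$ lets us invert $P[g]$ by a positive kernel. The method of moving spheres, applied to the resulting integral equation, gives the key estimate.

**Theorem 1.1.** *Under* (H) *there is a constant $C=C(M,g)$ such that every solution of* (1.4) *satisfies $|\nabla\log u|_g\le C$ on $M$.*

The main theorem follows in a few lines.

**Theorem 1.2.** *Under* (H), *for each $k\in\mathbb N$ there is a constant $C_k$ such that every solution of* (1.4) *satisfies*

$$\|u\|_{C^k(M)}+\|1/u\|_{C^k(M)}\le C_k.\tag{1.5}$$

*The set of metrics conformal to $g$ with $Q$-curvature $1$ is compact in the $C^\infty$ topology, and so is its subset of metrics with positive scalar curvature.*

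This contains Theorem 1.4 of Qing and Raske [QR1]. That theorem treats only metrics of positive scalar curvature and also assumes that the Paneitz constant is positive. Both restrictions were removed in their sequel [QR2].

Both papers follow Schoen's scheme [Sc]. Moving planes show that round balls are convex. An unbounded sequence of solutions is then rescaled, and the limit is identified by the classification theorems of [WX] or [CLO], which contradicts convexity. The lower bound needs a further limiting argument, based on positivity of the Paneitz constant. In [QR2], the simplest earlier proof known to us, that positivity is obtained by a deformation through fractional order operators. Related and more general compactness theorems ([HR], [LX], [GKW], [MP]) rest on a finer analysis of blow-up. Here everything that comes after the moving plane step is replaced by one differentiation and an evaluation at the extrema of $u$.

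Several ingredients come from earlier work. The inverse of $P[g]$ in Section 2 is that of [QR2]. Moving spheres for integral equations are due to Y. Y. Li [Li], and continuation by smallness of the exceptional set is due to Chen, Li and Ou [CLO]. The idea of drawing a gradient estimate from moving spheres, in place of a Liouville theorem, is due to A. Li and Y. Y. Li [LL1], [LL2], who used it for second order equations. We prove all that we need from these papers.

Our contribution is to carry that idea over to (1.4), with two further simplifications. First, an elementary sup norm bound both starts and continues the spheres, so neither a Hopf lemma nor the Hardy–Littlewood–Sobolev inequality is needed. Second, a comparison of volumes shows that the solution cannot be symmetric in a small sphere. At the corresponding step [QR1] and [QR2] use that the limit set is nonempty, which fails when $\Gamma$ is finite. The volume comparison treats finite and infinite groups together.

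Section 2 derives the integral equation. Section 3 proves Theorem 1.1, and Section 4 proves Theorem 1.2. We assume (H) throughout.

## 2. The integral form of the Paneitz–Branson equation

We identify functions on $M$ with their lifts to $\Omega$. Write the lifted metric as $\tilde g=\eta^{\frac4{n-4}}g_1$, where $g_1$ is the round metric. Let $c_n|x|^{4-n}$, with $c_n>0$, be the fundamental solution of $\Delta^2$ on $\mathbb R^n$. Using the chordal distance on $S^n$, set

$$K(x,y)=\frac{c_n}{\eta(x)\,\eta(y)\,|x-y|^{n-4}},\qquad Gf(x)=\int_\Omega K(x,y)f(y)\,dv_{\tilde g}(y).$$

Each $\gamma\in\Gamma$ is a Möbius transformation and an isometry of $\tilde g$, so

$$|\gamma x-\gamma y|^2=|\gamma'(x)|\,|\gamma'(y)|\,|x-y|^2,\qquad \eta(\gamma x)\,|\gamma'(x)|^{\frac{n-4}2}=\eta(x).\tag{2.1}$$

Therefore $K(\gamma x,\gamma y)=K(x,y)$.

Let $\psi:\mathbb R^n\to S^n$ be an inverse stereographic projection, with any pole. The open set $\hat\Omega=\psi^{-1}(\Omega)$ has full measure in $\mathbb R^n$. Write $\psi^*\tilde g=\hat\eta^{\frac4{n-4}}|dx|^2$, so that the volume element is $\hat\eta^{\,p+1}dx$. The first identity in (2.1) also holds for $\psi$. Hence in these coordinates $K$ is given by the same formula, with $\hat\eta$ and the Euclidean distance, and

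$$\hat\eta(x)\,Gf(x)=c_n\int_{\mathbb R^n}\frac{\hat\eta(y)^pf(y)}{|x-y|^{n-4}}\,dy,\qquad x\in\hat\Omega.\tag{2.2}$$

**Lemma 2.1.** *The operator $G$ maps $C^\infty(M)$ to itself and is the inverse of $P[g]$.*

*Proof.* Choose a compact set $F\subset\Omega$ whose translates cover $\Omega$. Since $\eta$ is bounded on $F$, the integral $\int_F|\xi-y|^{4-n}\eta(y)^{-1}dv_{\tilde g}(y)$ is bounded uniformly in $\xi\in S^n$. By (2.1), for $x\in\Omega$,

$$\int_\Omega K(x,y)\,dv_{\tilde g}(y)\le\sum_{\gamma\in\Gamma}\int_FK(\gamma x,y)\,dv_{\tilde g}(y)\le\sum_{\gamma\in\Gamma}\frac C{\eta(\gamma x)}=\frac C{\eta(x)}\sum_{\gamma\in\Gamma}|\gamma'(x)|^{\frac{n-4}2}.$$

This is finite because $\delta(\Gamma)<\frac{n-4}2$. So for $f\in C^\infty(M)$ the integral $Gf$ converges absolutely. It is $\Gamma$-invariant, and thus defines a function on $M$.

Near a given point of $\hat\Omega$, split the density $\hat\eta^pf$ in (2.2) into a smooth compactly supported part and a part that vanishes near the point. The potential of the second part is smooth and biharmonic near the point. Hence $Gf$ is smooth and $\Delta^2(\hat\eta\,Gf)=\hat\eta^pf$. By (1.3), this says that $P[g]Gf=f$.

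Finally, if $P[g]h=0$, then

$$\int_Mh^2\,dv_g=\int_Mh\,P[g]Gh\,dv_g=\int_M(P[g]h)\,Gh\,dv_g=0.$$

So $P[g]$ is also injective, and $G$ is its inverse. ∎

Consequently every solution of (1.4) satisfies $u=G(u^p)$. By (2.2), the positive function $v=\hat\eta u\in C^\infty(\hat\Omega)$ satisfies

$$v(x)=c_n\int_{\mathbb R^n}\frac{v(y)^p}{|x-y|^{n-4}}\,dy,\qquad x\in\hat\Omega.\tag{2.3}$$

The measure $v^{p+1}dx$ is the lifted volume of $g_u$, so $\Gamma$ preserves it.

## 3. The gradient estimate

Fix a solution $u$, and let $v$ be as in (2.3). We let $\Gamma$ act on $\mathbb R^n\cup\{\infty\}$ through $\psi$. Call an open set $U\subset\hat\Omega$ *displaced* if $\gamma U\cap U=\emptyset$ for some $\gamma\in\Gamma$. This notion does not depend on $u$.

For a ball $B_\lambda=B_\lambda(z)\subset\hat\Omega$, define the inversion and the Kelvin transform by

$$x^\lambda=z+\frac{\lambda^2(x-z)}{|x-z|^2},\qquad v_\lambda(x)=\Big(\frac\lambda{|x-z|}\Big)^{n-4}v(x^\lambda).$$

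The function $v_\lambda$ is positive and smooth on $D_\lambda=\{x\in B_\lambda\setminus\{z\}:x^\lambda\in\hat\Omega\}$, which is an open set of full measure in $B_\lambda$.

**Lemma 3.1.** *For $x\in D_\lambda$,*

$$v(x)-v_\lambda(x)=c_n\int_{B_\lambda}k_\lambda(x,y)\big(v^p-v_\lambda^p\big)(y)\,dy,\tag{3.1}$$

*where $0<k_\lambda(x,y)\le|x-y|^{4-n}$.*

*Proof.* Take $z=0$ and put $\rho=\frac{|y|}\lambda|x-y^\lambda|=\frac{|x|}\lambda|x^\lambda-y|$. For $x,y\in B_\lambda\setminus\{0\}$,

$$\rho^2=|x-y|^2+\lambda^{-2}(\lambda^2-|x|^2)(\lambda^2-|y|^2)>|x-y|^2.$$

In the part of (2.3) over $\mathbb R^n\setminus B_\lambda$, substitute $y^\lambda$ for $y$. The Jacobian is $(\lambda/|y|)^{2n}$. Doing this at the points $x$ and $x^\lambda$ gives

$$v(x)=c_n\int_{B_\lambda}\Big(\frac{v(y)^p}{|x-y|^{n-4}}+\frac{v_\lambda(y)^p}{\rho^{n-4}}\Big)dy,\qquad v_\lambda(x)=c_n\int_{B_\lambda}\Big(\frac{v(y)^p}{\rho^{n-4}}+\frac{v_\lambda(y)^p}{|x-y|^{n-4}}\Big)dy.$$

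Subtract, and set $k_\lambda=|x-y|^{4-n}-\rho^{4-n}$. ∎

**Lemma 3.2.** *If the closed ball $\overline{B_r(z)}$ lies in a displaced open set $U$, then $v\le v_r$ on $D_r$.*

*Proof.* For $0<\lambda\le r$ let $E_\lambda=\{x\in D_\lambda:v(x)>v_\lambda(x)\}$. This is an open set, and we write $|E_\lambda|$ for its Lebesgue measure. We make two observations.

*(a) There is $\varepsilon>0$, independent of $\lambda$, such that either $E_\lambda=\emptyset$ or $|E_\lambda|\ge\varepsilon$.*

Suppose $E_\lambda\ne\emptyset$. Let $N$ be the maximum of $v$ on $\overline{B_r(z)}$, and let $s=\sup_{E_\lambda}(v-v_\lambda)$, so that $0<s\le N$. The difference $v^p-v_\lambda^p$ is at most $pN^{p-1}s$ on $E_\lambda$ and is nonpositive on the rest of $D_\lambda$. So (3.1) gives

$$s\le c_n\,pN^{p-1}s\,\sup_x\int_{E_\lambda}|x-y|^{4-n}dy\le C(n)\,N^{p-1}|E_\lambda|^{4/n}\,s.$$

The last step follows by splitting the integral at $|x-y|=|E_\lambda|^{1/n}$. Dividing by $s$ proves (a). The number $\varepsilon$ depends on $v$, but it will not enter the final estimate.

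*(b) If $E_\lambda=\emptyset$, then $v<v_\lambda$ everywhere on $D_\lambda$.*

Choose $\gamma\in\Gamma$ with $\gamma U\cap U=\emptyset$. Since $\gamma$ preserves $v^{p+1}dx$ and $p+1=\frac{2n}{n-4}$,

$$\int_{B_\lambda}v^{p+1}<\int_Uv^{p+1}=\int_{\gamma U}v^{p+1}\le\int_{\mathbb R^n\setminus B_\lambda}v^{p+1}=\int_{B_\lambda}v_\lambda^{p+1}.$$

The first integral is finite, and the others are allowed to be infinite. Thus $v<v_\lambda$ on a set of positive measure. Since $v\le v_\lambda$ on $D_\lambda$ and $k_\lambda>0$, (b) follows from (3.1).

Now let $\Lambda=\{\lambda\in(0,r]:E_\lambda=\emptyset\}$. By (a), $\Lambda$ contains all small $\lambda$. It is closed in $(0,r]$, because a point of $E_\lambda$ stays in $E_\mu$ for $\mu$ near $\lambda$.

It is also open. Let $\lambda\in\Lambda$. By (b) and continuity, each point of $D_\lambda$ lies outside $E_\mu$ once $\mu$ is close enough to $\lambda$. The same is true of each point outside $\overline{B_\lambda}$. Together these are almost all points, so $|E_\mu|\to0$ as $\mu\to\lambda$, by dominated convergence. By (a), $E_\mu=\emptyset$ for $\mu$ near $\lambda$.

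Therefore $\Lambda=(0,r]$. ∎

*Proof of Theorem 1.1.* We first show that if $\overline{B_{2r}(x)}$ lies in a displaced open set, then

$$|\nabla\log v(x)|\le\frac{n-4}{2r}.\tag{3.2}$$

Given a unit vector $e$, apply Lemma 3.2 with center $z=x-re$. The function

$$t\longmapsto\Big(\frac rt\Big)^{n-4}v\Big(z+\frac{r^2}t\,e\Big)-v(z+te)$$

is nonnegative for $t$ slightly less than $r$, and it vanishes at $t=r$. Its derivative at $r$ is therefore nonpositive:

$$-\frac{n-4}r\,v(x)-2\,\partial_ev(x)\le0.$$

Since $e$ is arbitrary, (3.2) follows.

The group $\Gamma$ is nontrivial. Otherwise $\Omega=M$ would be compact and open in $S^n$, hence equal to $S^n$, contrary to (H). Given $\xi\in\Omega$, choose $\psi$ with $\psi(0)=\xi$. A nontrivial element of $\Gamma$ moves $\xi$, so $B_{3r}(0)$ is a displaced subset of $\hat\Omega$ for some $r>0$. By (3.2),

$$|\nabla\log u|\le\frac{n-4}{2r}+\sup_{B_r(0)}|\nabla\log\hat\eta|\qquad\text{on }B_r(0).$$

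Neither the ball nor the bound depends on $u$. The images of finitely many such balls cover $M$, which proves the theorem. ∎

## 4. Two-sided bounds and the proof of the main theorem

*Proof of Theorem 1.2.* Let $u$ solve (1.4). Integrating the estimate of Theorem 1.1 along geodesics gives

$$\max_Mu\le H\min_Mu,\tag{4.1}$$

with $H$ independent of $u$. The function $G1$ is smooth and positive on $M$, so $a\le G1\le b$ for some positive constants $a$ and $b$. Since $K>0$, evaluating $u=G(u^p)$ at a minimum point and at a maximum point of $u$ gives

$$\min_Mu\ge a\,(\min_Mu)^p,\qquad\max_Mu\le b\,(\max_Mu)^p.$$

That is, $\min_M u\le a^{-1/(p-1)}$ and $\max_M u\ge b^{-1/(p-1)}$. Together with (4.1),

$$H^{-1}b^{-1/(p-1)}\le u\le H\,a^{-1/(p-1)}.\tag{4.2}$$

By Theorem 1.1, $u$ is now uniformly bounded in $C^1$. The function $t\mapsto t^p$ is smooth on the interval in (4.2). So the Schauder estimates

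$$\|u\|_{C^{k+4,1/2}}\le C(k,M,g)\big(\|u^p\|_{C^{k,1/2}}+\|u\|_{C^0}\big)$$

bound $u$ in every $C^k$ by induction. With (4.2), this proves (1.5).

By the Arzelà–Ascoli theorem, every sequence of solutions of (1.4) has a subsequence converging in $C^\infty$ to a positive solution. It remains to check that positive scalar curvature passes to the limit (compare [GM]). A limit of such metrics has $J\ge0$ and $Q=1$. At a zero of $J$ we would have $\Delta J\ge0$, and then (1.1) would give $Q\le0$. Hence $J>0$ everywhere, and the proof is complete. ∎
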